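# Fatness and First-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe, Kreutzer, and Siebertz proved that first-order properties can be decided in fixed-parameter time on graph classes that exclude shallow minors. We prove the coarse version of this theorem. If a class excludes shallow $\delta$-fat minors, then every first-order sentence about distances can be decided in fixed-parameter time up to an additive error of at most $7(\delta-1)$ in the distances. The error depends neither on the sentence nor on the excluded graphs.

For hereditary classes this yields a dichotomy. On induced-shallow-minor-free classes, such as string graphs and intersection graphs of balls in $\mathbb R^d$, model checking with additive error $6$ is fixed-parameter tractable. On every other hereditary class it is $\mathsf{AW}[*]$-hard for every constant error.

The proof constructs neighborhood covers of overlap $n^{o(1)}$ in the absence of shallow fat minors. It cannot be replaced by a passage to a sparse graph with similar distances: we exhibit an induced-shallow-minor-free class that does not embed quasi-isometrically into any nowhere dense class.

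## 1 Introduction

**Model checking in structured graphs.** The main algorithmic theorem of Sparsity, due to Grohe, Kreutzer, and Siebertz [12], states that first-order model checking is fixed-parameter tractable on *nowhere dense* classes. These are the classes that, for every $L$, exclude some clique as an $L$-shallow minor. Dreier, Mählmann, and Toruńczyk recently extended tractability to all monadically dependent classes [7]. On all other hereditary classes the problem is $\mathsf{AW}[*]$-hard [6].

The hard side includes interval graphs, unit disk graphs, and string graphs, although the metrics of these graphs look simple from afar. In this work we determine what becomes tractable once small errors in distances are tolerated.

**Fat minors** formalize simplicity at large scales [11]. In a $\delta$-fat model of a graph, non-incident vertices and edges are represented by sets at distance at least $\delta$. We call a class *$\delta$-FSMF* (fat-shallow-minor-free) if for every $L$ it excludes some clique as an $L$-shallow $\delta$-fat minor. A class is *ISMF* (induced-shallow-minor-free) if for every $L$ it excludes some graph as an $L$-shallow induced minor. Nowhere dense classes are $1$-FSMF, and ISMF classes are $2$-FSMF.

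These notions are due to Filtser, Le, Mählmann, Pilipczuk, and Pilipczuk [9]. They showed that excluding shallow fat minors implies a metric form of flatness, and derived approximation schemes for clustering. They also characterized hereditary ISMF classes by forbidden induced subgraphs. Examples of ISMF classes include string graphs, intersection graphs of balls in $\mathbb R^d$, and all monadically dependent classes.

**Fatness versus logic.** We consider graphs equipped with unary predicates. The following notion of approximation is in the spirit of Henson's approximate satisfaction [14].

**Definition 1.1.** A *distance sentence* is built using $\wedge,\vee,\exists,\forall$ from atoms
$$P(x),\qquad \neg P(x),\qquad \operatorname{dist}(x,y)\le t,\qquad \operatorname{dist}(x,y)>t .$$
Its *relaxation* $\varphi^{+\eta}$ replaces every "$\le t$" by "$\le t+\eta$" and every "$>t$" by "$>t-\eta$". In *$\eta$-approximate model checking*, we are given $G$ and $\varphi$, and must report a true statement among "$G\models\varphi^{+\eta}$" and "$G\not\models\varphi$".

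Equality, adjacency, and their negations are expressible, so for $\eta=0$ this is ordinary first-order model checking. Our main result is the following. Throughout, exponents written as $O(1)$ are absolute constants.

**Theorem 1.2 (Coarse model checking).** *Let $\delta\ge1$ be an integer, let $\mathscr C$ be a $\delta$-FSMF class, and let $\eta=2\lfloor 7(\delta-1)/2\rfloor$. Then $\eta$-approximate model checking on $n$-vertex graphs from $\mathscr C$ can be solved in time $O_{\mathscr C,\varphi}(n^{O(1)})$. A positive answer comes with witnesses for the leading existential quantifiers of $\varphi^{+\eta}$.*

For $\delta=1$ the error vanishes, and we recover the tractability result of [12], with polynomial instead of almost linear time. An error linear in $\delta$ is necessary unless $\mathsf{FPT}=\mathsf{AW}[*]$; see Section 7.

Like [12], the algorithm covers the graph by clusters, simplifies each cluster, and recurses. The simplification drills out a few balls, as in [9], placed according to Splitter's strategy from [12]. Three difficulties arise.

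First, drilling distorts distances, and the errors must not accumulate along the recursion. We therefore compute approximate types, called *sketches*, whose distance estimates are compared with the input graph on one side and with the current subgraph on the other. The known locality theorems [8, 13] concern exact distances, so we prove a new one for sketches.

Second, fat-minor-freeness is not hereditary, so the subgraphs met in the recursion may be arbitrary. We construct sparse covers of these subgraphs whose clusters are small only after a short jump through the input graph is allowed.

Third, sparser covers have larger clusters, larger clusters deepen the recursion, and a deeper recursion requires sparser covers. We break this circle by using a separate cover for each quantifier and bounding the number of recursive steps of each kind separately.

**The dividing line in hereditary graph classes.** Theorem 1.2 cannot be extended to any further hereditary class.

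**Theorem 1.3 (Dichotomy).** *Let $\mathscr C$ be a hereditary graph class.*

1. *If $\mathscr C$ is ISMF, then $6$-approximate model checking on $\mathscr C$ is fixed-parameter tractable.*
2. *Otherwise, $\eta$-approximate model checking on $\mathscr C$ is $\mathsf{AW}[*]$-hard for every $\eta\in\mathbb N$.*

Thus ISMF plays the same role for approximate model checking as monadic dependence does for exact model checking. Unless $\mathsf{FPT}=\mathsf{AW}[*]$, the constant $6$ cannot be replaced by $1$. We leave its optimal value open.

**Algorithmic consequences in metric graphs.** Discretization transfers Theorem 1.2 to edge-weighted graphs, where edges are viewed as segments.

**Theorem 1.4.** *Suppose we are given $\delta,\varepsilon>0$, an edge-weighted graph excluding $K_h$ as a $\delta$-fat minor, and a distance sentence with $p$ symbols and thresholds in $[0,r]$. Then approximate model checking with error $\max(30\delta,\varepsilon r)$ can be solved, with witnesses, in time $O_{h,p,\varepsilon}(n^{O(1)})$.*

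For example, trying all candidate radii gives a solution to $k$-Center of cost at most $(1+\varepsilon)\mathsf{OPT}+30\delta$. The additive term in [9] is $O(\delta/\varepsilon^2)$. That result also covers $k$-Median and $k$-Means, which our logic does not express.

**Sparse covers without a sparse model.** The structural ingredient of the algorithm has the following consequence.

**Theorem 1.5.** *Let $\mathscr C$ be $\delta$-FSMF, let $r\ge1$ be an integer, and let $\varepsilon>0$. Every $n$-vertex graph in $\mathscr C$ has a family of vertex sets such that every ball of radius $r$ lies in one of the sets, every set lies in a ball of radius $2r+\delta-1$, and every vertex belongs to $O_{\mathscr C,r,\varepsilon}(n^\varepsilon)$ sets.*

For $\delta=1$ this was proved in [12]. When one fat minor is excluded at all depths, covers of bounded radius and bounded overlap follow from the recent bound on Assouad–Nagata dimension [17]. That theorem does not apply to shallow exclusion.

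One might hope to prove all this by finding a nowhere dense graph with approximately the same metric. Fat-minor-free classes need not be quasi-isometric to minor-free classes [1, 5], but nowhere denseness is a much weaker conclusion. We show that it fails for ISMF classes.

**Theorem 1.6.** *There is a hereditary ISMF class that does not embed quasi-isometrically into any nowhere dense class.*

## 2 Preliminaries

### 2.1 Graphs

Graphs are finite and nonempty, and unweighted outside Section 6.2. We write $\operatorname{Ball}_G(S,t)$ for the set of vertices at distance at most $t$ from $S$. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. A minor model is *$L$-shallow* if its branch sets induce subgraphs of radius at most $L$. It is *induced* if branch sets of non-adjacent vertices are anticomplete.

A class $\mathscr C$ *embeds quasi-isometrically* into a class $\mathscr D$ if there is an integer $c\ge1$ such that every $G\in\mathscr C$ has a map $f$ to some $G'\in\mathscr D$ with
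$$\operatorname{dist}_G(u,v)/c-c\le\operatorname{dist}_{G'}(f(u),f(v))\le c\operatorname{dist}_G(u,v)+c\qquad\text{for all }u,v.$$

We use three known tools. The first follows from [2]; we use the formulation in [9, Theorem 2.1].

**Theorem 2.1.** *A graph with $n$ vertices and more than $\binom{g+1}{2}n^{3/2}$ edges has a $1$-shallow $K_g$ minor.*

The second is ball carving, as in [3].

**Lemma 2.2.** *Given a graph $F$, a set $W$ of at most $M$ vertices, and an integer $\ell\ge1$, one can find in polynomial time pairwise anticomplete subsets of $W$, of total size at least $|W|M^{-1/\ell}$, each inducing a subgraph of radius at most $\ell$.*

*Proof.* Let $B_i$ be the ball of radius $i$ in $F[W]$ around any fixed vertex. Since $|B_\ell|\le M$, some $i<\ell$ satisfies $|B_{i+1}|\le M^{1/\ell}|B_i|$. Output $B_i$, remove $B_{i+1}$ from $W$, and repeat. ∎

The third is Monien's construction of representative families [16].

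**Lemma 2.3.** *Suppose each object in a family $\mathcal F$ is blocked by at most $b$ obstacles. One can efficiently find $\mathcal F'\subseteq\mathcal F$ of size at most $(b+1)^q$ with the following property: if a set of at most $q$ obstacles leaves an object of $\mathcal F$ unblocked, then it leaves an object of $\mathcal F'$ unblocked.*

*Proof.* If $\mathcal F$ is nonempty, select any $D\in\mathcal F$. If $q>0$, then for each obstacle blocking $D$, recurse with parameter $q-1$ on the objects which that obstacle does not block. ∎

### 2.2 Fat minors

A *$\delta$-fat model* of a graph $J$ assigns a nonempty connected set $\mu(o)$ to each $o\in V(J)\cup E(J)$. The sets of an edge and of either of its endpoints must intersect. All other pairs of sets must be at distance at least $\delta$. Shallowness is defined as above.

**Lemma 2.4.** *Nowhere dense classes are $1$-FSMF, and ISMF classes are $2$-FSMF.*

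*Proof.* Let $\mu$ be an $L$-shallow $\delta$-fat model of $K_h$, and let $J$ be any graph on $V(K_h)$. For each edge $uv$ of $J$, take a shortest $\mu(u)$–$\mu(v)$ path inside $\mu(uv)$, and add its interior to one of $\mu(u),\mu(v)$. This gives a $3L$-shallow minor model of $J$, which is induced if $\delta\ge2$. ∎

# Part I. Model checking in the absence of shallow fat minors

Fix a $\delta$-FSMF class $\mathscr C$. Let $h(L)\ge2$ be such that $\mathscr C$ excludes $K_{h(L)}$ as an $L$-shallow $\delta$-fat minor. Up to the end of Section 6.1, $G\in\mathscr C$ is an $n$-vertex graph, and
$$\sigma=\delta-1,\qquad \beta=3\sigma+\lfloor\sigma/2\rfloor,\qquad \eta=2\beta .$$

## 3 Meshes

In this section we extract the consequence of fat-minor-freeness on which the algorithm relies. An *$L$-mesh of order $N$* consists of vertices $v_1,\dots,v_N$, not necessarily distinct, and a $v_i$–$v_j$ walk $P_{ij}$ of length at most $L$ for all $i<j$. The first lemma uses a subdivision trick from [4, 15].

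**Lemma 3.1.** *In every $L$-mesh in $G$ of order at least $h(L)^2$, there are disjoint pairs of indices $e,f$ with $\operatorname{dist}_G(P_e,P_f)\le\sigma$.*

*Proof.* Subdivide every edge of $K_{h(L)}$ twice, and identify the resulting $h(L)^2$ vertices with indices of the mesh. Represent each original vertex by the union of the walks on its incident edges. Represent each original edge by the walk on its middle edge.

These sets have radius at most $L$, and incident objects receive intersecting sets. Non-incident objects use disjoint sets of indices. If the conclusion failed, this would be an $L$-shallow $\delta$-fat model of $K_{h(L)}$. ∎

At the cost of a factor of three, we can make one pair precede the other.

**Lemma 3.2.** *For every $L$ there is $N(L)$, depending only on $L$ and $h(L)$, such that every $L$-mesh in $G$ of order $N(L)$ has indices $a<b<c<d$ with $\operatorname{dist}_G(P_{ab},P_{cd})\le3\sigma$.*

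*Proof.* List the vertices of $P_e$ as $P_e(0),\dots,P_e(L)$, repeating the last one if necessary. Write $u\approx v$ if $\operatorname{dist}_G(u,v)\le\sigma$. Color each quadruple $a<b<c<d$ by recording, for all $s,t$, which of the following hold:
$$P_{ab}(s)\approx P_{cd}(t),\qquad P_{ad}(s)\approx P_{bc}(t),\qquad P_{ac}(s)\approx P_{bd}(t).$$
By Ramsey's theorem, a sufficiently large mesh has a homogeneous set of $\max(7,h(L)^2)$ indices. Renumber them $1,2,\dots$ in order. By Lemma 3.1, one of the three relations holds, with fixed $s,t$, for all quadruples.

In the first case we are done. In the second, $P_{23}(t)\approx P_{16}(s)\approx P_{45}(t)$. In the third,
$$P_{24}(s)\approx P_{37}(t)\approx P_{16}(s)\approx P_{57}(t).$$
In each case the ends of the chain lie on walks as required. ∎

## 4 Sparse partitions

In this section we partition an arbitrary subgraph $H$ of $G$. Fix an integer $\rho\ge1$. The *cell* of $x\in V(H)$ is
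$$Q_x=\operatorname{Ball}_H\bigl(\operatorname{Ball}_G(x,\sigma)\cap V(H),\,\rho\bigr).$$
Note that the inner ball is taken in $G$ and the outer one in $H$.

Let $F$ be the graph on $V(H)$ in which distinct vertices are adjacent when their distance in $H$ is at most $2\rho$. A set $U$ is *good* if every component of $F[U]$ lies in a cell.

### 4.1 Finding a large good set

The following proof routes many paths with low congestion and then samples from them. Sampling from flows is used to find induced and fat minors in [4, 15]. Here the paths must also have bounded length.

**Lemma 4.1.** *For every $\gamma\in(0,1)$ there is $M_0=M_0(\mathscr C,\rho,\gamma)$ such that in every nonempty $U\subseteq V(H)$ one can find, in polynomial time, a good subset of size at least $|U|^{1-\gamma}/M_0$.*

*Proof.* We use induction on $M=|U|$, with $M_0$ sufficiently large. If $M\le M_0$, return one vertex. If some cell contains at least $M^{1-\gamma}$ vertices of $U$, return those vertices. Assume neither case applies, and set
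$$\theta=\gamma/16,\qquad \ell=\lceil2/(\gamma\theta)\rceil,\qquad m=\lceil M^{1-\theta}\rceil .$$

We attempt $M$ rounds, each selecting $m$ paths of length at most $\ell$ in $F[U]$. In round $t$, let $W$ consist of the vertices of $U$ lying on fewer than $2(\ell+1)m$ previously selected paths. Those paths have at most $Mm(\ell+1)$ vertices in total, so $|W|\ge M/2$. Apply Lemma 2.2 to $W$, obtaining sets $S_1,S_2,\dots$.

Suppose all these sets have size less than $m$, and hence less than $M^{1-\theta}$. Then
$$\sum_i|S_i|^{1-\gamma}\ \ge\ M^{-\gamma(1-\theta)}\cdot\tfrac12M^{1-1/\ell}\ \ge\ \tfrac12M^{1-\gamma+\gamma\theta/2}\ \ge\ M^{1-\gamma}.$$
We recurse on each $S_i$ and return the union of the results. It is large enough, and it is good because the $S_i$ are anticomplete. The recursive calls form a laminar family of distinct sets, so there are at most $2M$ of them.

Otherwise, some $S_i$ has at least $m$ vertices. Let $c_t$ be a center of $F[S_i]$. Select paths of length at most $\ell$ in $F[S_i]$ from $c_t$ to $m$ distinct vertices, and start the next round.

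It remains to show that the $M$ rounds cannot all be completed. Suppose they are. Form a bipartite graph $\Gamma$ with sides $\{1,\dots,M\}$ and $U$, joining $t$ to the $m$ endpoints chosen in round $t$. Each of its $Mm$ edges $e$ has an associated path $R_e$ in $F[U]$. Every vertex of $U$ lies on at most $(2\ell+3)m$ of these paths.

Replace the edges of $R_e$ by shortest paths in $H$. This gives a walk $P_e$ of length at most $2\rho\ell$, each vertex of which is within distance $\rho$ in $H$ of a vertex of $R_e$.

Say that edges $e,f$ of $\Gamma$ *conflict* if they share no endpoint and $\operatorname{dist}_G(P_e,P_f)\le\sigma$. In that case $R_f$ meets $Q_x$ for some $x$ on $P_e$. Hence each edge conflicts with at most
$$(2\rho\ell+1)\cdot M^{1-\gamma}\cdot(2\ell+3)m$$
others, and there are $O_{\rho,\gamma}(M^{4-\gamma})$ conflicts.

Independently on each side of $\Gamma$, keep a uniformly random set of $k=\lfloor M^{\gamma/4}\rfloor$ vertices. The expected number of surviving edges is at least $k^2M^{-\theta}=\Omega(k^{7/4})$. Each conflict survives with probability at most $(k/M)^4$, so the expected number of surviving conflicts is $O_{\rho,\gamma}(1)$. Delete one edge from each surviving conflict. For some outcome, this leaves a conflict-free graph with $2k$ vertices and $\Omega(k^{7/4})$ edges.

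By Theorem 2.1 and the choice of $M_0$, this graph has a $1$-shallow clique minor of order $h(6\rho\ell)^2$. Join the centers of every two branch sets by a path of length at most $3$ inside their union, and replace each edge $e$ by $P_e$. We obtain a $6\rho\ell$-mesh in $G$ in which walks with disjoint pairs of indices are at distance more than $\sigma$. This contradicts Lemma 3.1. ∎

### 4.2 Iteration

**Lemma 4.2.** *For all $\rho\ge1$ and $\varepsilon\in(0,1)$ there are integers $\Delta,K$, depending only on $\mathscr C,\rho,\varepsilon$, such that the following holds. For every subgraph $H$ of $G$, one can compute in polynomial time a partition of $V(H)$ with these properties.*

- **(P1)** *Any two vertices in one part are at distance at most $\Delta$ in $H$.*
- **(P2)** *Every part lies in a cell $Q_x$, with $x$ in the same component of $H$ as the part.*
- **(P3)** *Every vertex lies in $\operatorname{Ball}_H(C,\rho)$ for at most $Kn^\varepsilon$ parts $C$.*

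*Proof.* Treating components separately, assume that $H$ is connected. Let $\gamma=\varepsilon/3$ and $\ell=\lceil1/\gamma\rceil$.

Apply Lemma 4.1 to the vertices not yet assigned to parts. Apply Lemma 2.2 in $F$ to the resulting good set, and declare the sets it returns to be parts. They are connected in $F$, so they satisfy (P2). They satisfy (P1) with $\Delta=4\rho\ell$.

Such a round assigns at least an $n^{-2\gamma}/M_0$ fraction of the remaining vertices. Thus $O(M_0n^{2\gamma}\log(2n))$ rounds suffice, which is at most $Kn^\varepsilon$ for a suitable $K$. Parts from one round are at distance more than $2\rho$ in $H$, which proves (P3). ∎

Theorem 1.5 follows by taking $H=G$, $\rho=r$, and the sets $\operatorname{Ball}_G(C,r)$.

## 5 Sketches

In this section we define the objects computed by the recursion. They are approximate versions of type trees; see [7]. Fix integers $q,r\ge1$, and let $H$ be a subgraph of $G$ with a vertex coloring $\chi$.

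A number $m\in\{0,\dots,r+1\}$ is an *estimate* for $u,v$ in $H$ if
$$m\le\operatorname{dist}_H(u,v),\qquad\text{and}\qquad m\le r\ \Longrightarrow\ \operatorname{dist}_G(u,v)\le m+\eta. \tag{1}$$
The second condition always refers to $G$. This is what prevents errors from accumulating.

Consider a rooted tree of height $q$ in which each node at depth $j$ is labeled with $j$ colors and with numbers $m_{ik}\in\{0,\dots,r+1\}$, for $1\le i<k\le j$. A tuple $\bar a\in V(H)^j$ *fits* a node $t$ at depth $j$ if:

- the colors at $t$ are $\chi(a_1),\dots,\chi(a_j)$, and each $m_{ik}$ is an estimate for $a_i,a_k$; and
- if $j<q$, then every extension $\bar ab$ with $b\in V(H)$ fits some child of $t$, and every child of $t$ is fitted by some such extension.

The tree is a *sketch* of $(H,\chi)$ if the empty tuple fits its root.

Deleting one of two isomorphic sibling subtrees preserves this property. A sketch is *reduced* if no such deletion is possible. The number and the size of reduced sketches are bounded in terms of $q$, $r$, and the number of colors. We reduce every sketch once it is computed, and identify isomorphic ones.

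### 5.1 Drilling

To *drill* a set $S\subseteq V(G)$ in $(H,\chi)$, delete all edges with an endpoint in $\operatorname{Ball}_G(S,\beta)$, keeping all vertices. In addition, append to the color of each vertex $v$ the numbers
$$d_x(v)=\min(\operatorname{dist}_G(v,x),\,r+\eta+1),\qquad x\in S.$$

**Lemma 5.1.** *A sketch of the drilled graph can be turned into a sketch of $(H,\chi)$ by changing its labels.*

*Proof.* Replace each estimate $m$, for vertices $u,v$, by
$$m'=\min\Bigl(m,\ \min_{x\in S}\max\bigl(0,\,d_x(u)+d_x(v)-\eta\bigr)\Bigr).$$
This number is determined by the label. Then forget the appended colors. We check (1).

If a shortest $u$–$v$ path in $H$ survives drilling, or no such path exists, then $m'\le m\le\operatorname{dist}_H(u,v)$. Otherwise the path passes within distance $\beta$ of some $x\in S$. Then $d_x(u)+d_x(v)\le\operatorname{dist}_H(u,v)+\eta$, which again gives the first condition.

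Suppose $m'\le r$. If $m'=m$, the second condition is inherited. Otherwise $d_x(u)+d_x(v)\le m'+\eta$ for some $x$. Neither summand was truncated, so $\operatorname{dist}_G(u,v)\le m'+\eta$. ∎

### 5.2 Locality

Let $\rho_j,\Delta_j$ be nonnegative integers satisfying
$$\rho_q=r,\qquad \rho_{j-1}=2\rho_j+\Delta_j\quad(1\le j\le q). \tag{2}$$
For each *level* $j\in\{1,\dots,q\}$, let $\mathcal P_j$ be a partition of $V(H)$ whose parts have diameter at most $\Delta_j$, measured in $H$. Parts from different levels are regarded as distinct.

The *cluster* of $C\in\mathcal P_j$ is the graph $H_C=H[\operatorname{Ball}_H(C,\rho_j)]$, colored by $v\mapsto(\chi(v),\operatorname{dist}_H(v,C))$.

**Lemma 5.2.** *Suppose every vertex lies in at most $w$ clusters of each level. Given a reduced sketch $T_C$ of every cluster, one can compute a sketch of $(H,\chi)$ in time $O\bigl((w^{2q^2}n)^{O(1)}\bigr)$. The multiplicative constant depends only on $q$, $\rho_1$, and the number of colors.*

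*Proof.* We first describe a large sketch, and then show how to compress it without constructing it. Put $R_j=\rho_j+\Delta_j=\rho_{j-1}-\rho_j$.

A *position* after $j$ moves consists of a partition of $\{1,\dots,j\}$ into *groups*. Each group $g$, with least element $i$, carries a part $C_g\in\mathcal P_i$ and a node $t_g$ of $T_{C_g}$ at depth $|g|$. Its *reach* is
$$s_g=\sum_{k\in g,\ k>i}R_k\ \le\ \rho_i-\rho_j. \tag{3}$$
A part $D\in\mathcal P_{j+1}$ is *free* if $\operatorname{dist}_H(D,C_g)>s_g+\rho_{j+1}$ for all groups $g$. For $j<q$, there are two ways to make the next move.

- A *local move* adds $j+1$ to a group $g$, increasing its reach by $R_{j+1}$. It replaces $t_g$ by a child whose last color records a distance to $C_g$ at most the new reach.
- A *founding move* creates the group $\{j+1\}$. It chooses a free part $D$ and a child of the root of $T_D$ whose color records distance $0$ to $D$.

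Starting from the empty position, these moves generate a tree $T^*$. We label each position using the $\chi$-colors and estimates at the nodes $t_g$, with estimate $r+1$ for indices in different groups.

**Claim 5.3.** *$T^*$ is a sketch of $(H,\chi)$.*

*Proof.* After $j$ moves, distinct groups satisfy
$$\operatorname{dist}_H(C_g,C_{g'})>s_g+s_{g'}+\rho_j. \tag{4}$$
Indeed, freeness gives this for a new group. A local move increases one reach by $R_{j+1}$, while $\rho_{j+1}=\rho_j-R_{j+1}$.

Say that a tuple *matches* a position if, for every group $g$, its subtuple indexed by $g$ fits $t_g$ in $H_{C_g}$ and lies in $\operatorname{Ball}_H(C_g,s_g)$. We show by downward induction on $j$ that matching tuples fit.

By (4), vertices in different groups are at distance more than $r$ in $H$, so $r+1$ is an estimate for them. If two vertices in group $g$ are at distance at most $r$ in $H$, then by (3) a shortest path between them lies in $H_{C_g}$. Hence estimates inside a group remain valid in $H$. So the label is correct.

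Now let $j<q$ and $b\in V(H)$, and let $D\in\mathcal P_{j+1}$ contain $b$. If $D$ is free, then $T_D$ supplies a founding move matched by the extended tuple. Otherwise some group $g$, with least element $i$, satisfies
$$\operatorname{dist}_H(b,C_g)\le s_g+\rho_{j+1}+\Delta_{j+1}=s_g+R_{j+1}\le\rho_i.$$
Then $b$ lies in $H_{C_g}$, and $T_{C_g}$ supplies a matching local move.

Conversely, for any move, the relevant sketch supplies a vertex $b$ such that the extended subtuple fits the chosen child. The color of that child places $b$ in the required ball. ⌟

To compress $T^*$, we define *kinds* of parts and sets of representatives $\mathcal R_j\subseteq\mathcal P_j$, for $j=q,\dots,1$. A part $C\in\mathcal P_j$ is *special* if its cluster contains a member of $\mathcal R_{j+1}\cup\dots\cup\mathcal R_q$. Each special part forms a kind by itself. The other parts of level $j$ are divided into kinds according to their reduced sketches.

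An *obstacle* for level $j$ is a pair $(C,s)$, where $C\in\mathcal P_i$ for some $i<j$ and $s$ is an integer with $0\le s\le\rho_i-\rho_{j-1}$. It *blocks* $D\in\mathcal P_j$ if $\operatorname{dist}_H(C,D)\le s+\rho_j$. In that case
$$D\subseteq\operatorname{Ball}_H(C,s+R_j)\subseteq V(H_C). \tag{5}$$
Hence each $D$ is blocked by at most $q(\rho_1+1)w$ obstacles. Apply Lemma 2.3 to each kind of level $j$, and let $\mathcal R_j$ be the union of the resulting subfamilies.

There are boundedly many non-special kinds, so $|\mathcal R_j|\le w\sum_{k>j}|\mathcal R_k|+O(w^q)$. Every kind has a representative. Consequently there are $O(w^{2q})$ kinds in total.

The *shadow* of a position is obtained by replacing each part $C_g$ with its kind.

**Claim 5.4.** *The shadow of a position determines its label and the set of shadows of its children.*

*Proof.* This is immediate for the label and for local moves. For founding moves at level $j$, we need to know which kinds contain a free part.

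By (3), the pairs $(C_g,s_g)$ form a set of fewer than $q$ obstacles, and a part is free exactly when none of them blocks it. So a kind contains a free part if and only if one of its representatives is free. By (5), only special parts can block representatives, and the shadow identifies those parts and their reaches. ⌟

We can therefore generate the tree of shadows directly. By Claim 5.4 and downward induction, a tuple fitting a position also fits its shadow, so this tree is a sketch. It has height $q$ and branching $O(w^{2q})$, hence size $O(w^{2q^2})$. ∎

## 6 The algorithm

### 6.1 Unweighted graphs

*Proof of Theorem 1.2.* Put $\varphi$ in prenex form, which commutes with relaxation. Let $q\ge1$ be the number of quantifiers, and let $r\ge1$ bound the thresholds.

**Evaluation.** It suffices to compute a sketch of $G$, colored by the predicates occurring in $\varphi$. We evaluate $\varphi$ on the sketch by letting each quantifier range over the children of the current node. At depth $q$, we read $\operatorname{dist}(x_i,x_k)\le t$ as $m_{ik}\le t$, and $\operatorname{dist}(x_i,x_k)>t$ as $m_{ik}>t-\eta$. Here $m_{ki}=m_{ik}$ and $m_{ii}=0$.

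By (1) with $H=G$, each true atom is read as true, and each atom read as true has a true relaxation. Induction using the definition of fitting gives
$$G\models\varphi\quad\Longrightarrow\quad\text{the sketch accepts}\quad\Longrightarrow\quad G\models\varphi^{+\eta}.$$

**Parameters.** Start with $\rho_q=r$. For $j=q,\dots,1$, set
$$N_j=N(4\rho_j+2\sigma),\qquad \varepsilon_j=\frac1{2q^2N_j},$$
where $N(\cdot)$ comes from Lemma 3.2. Obtain $\Delta_j,K_j$ from Lemma 4.2 for $\rho_j,\varepsilon_j$, and define $\rho_{j-1}$ by (2). Note that $N_j$ is fixed before $\varepsilon_j$.

**Recursion.** To compute a sketch of a colored subgraph $H$, use Lemma 4.2 to construct $\mathcal P_1,\dots,\mathcal P_q$ with these parameters. By Lemma 5.2, it suffices to find a sketch of each cluster. This is trivial for a single vertex. In any other cluster, we drill a set specified below, recurse, and apply Lemma 5.1.

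A branch of the recursion thus has the form
$$G=H_0\supseteq X_1\supseteq H_1\supseteq X_2\supseteq H_2\supseteq\cdots,$$
where $X_t$ is a cluster of $H_{t-1}$ of some level $j_t$, with at least two vertices, and $H_t$ arises by drilling a set $S_t$ in $X_t$. Let $Y_t$ be the component of $H_{t-1}$ containing $X_t$. Let $x_t\in V(Y_t)$ be the vertex supplied by (P2), and choose any $v_t\in V(X_t)$.

Every vertex of $X_t$ can reach $x_t$ by a path of length at most $2\rho_{j_t}$ in $Y_t$, followed by a path of length at most $\sigma$ in $G$. Both ends of the latter path lie in $Y_t$.

For $s<t$, both $v_s$ and $v_t$ lie in $X_s$. Joining them through $x_s$ gives a walk $P_{st}$ of length at most $4\rho_{j_s}+2\sigma$ with
$$V(P_{st})\subseteq\operatorname{Ball}_G\bigl(V(Y_s),\lfloor\sigma/2\rfloor\bigr). \tag{6}$$
We set $S_t=\bigcup_{s<t}V(P_{st})$.

**Claim 6.1.** *Every branch has fewer than $N_j$ steps of level $j$.*

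*Proof.* Consider steps $a<b<c<d$. The graph $Y_c$ is a connected subgraph of $H_b$ with at least two vertices. So it avoids $\operatorname{Ball}_G(S_b,\beta)$. Since $P_{ab}$ lies in $S_b$, (6) gives
$$\operatorname{dist}_G(P_{ab},P_{cd})>\beta-\lfloor\sigma/2\rfloor=3\sigma.$$
The steps of level $j$ form a $(4\rho_j+2\sigma)$-mesh, so Lemma 3.2 proves the claim. ⌟

**Running time.** By Claim 6.1, the recursion depth is bounded in terms of $\mathscr C$ and $\varphi$. Hence so are the sizes of the sets $S_t$ and the numbers of colors.

There are boundedly many possible sequences $j_1,\dots,j_t$. By (P3), the graphs in the calls following one such sequence have at most
$$n\prod_{s\le t}K_{j_s}n^{\varepsilon_{j_s}}=O_{\mathscr C,\varphi}\bigl(n^{1+\sum_jN_j\varepsilon_j}\bigr)=O_{\mathscr C,\varphi}(n^2)$$
vertices in total. In Lemma 5.2 we may take $w=\max_jK_jn^{\varepsilon_j}$, so $w^{2q^2}=O_{\mathscr C,\varphi}(n)$. The claimed running time follows.

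The algorithm uses finitely many constants depending on $\mathscr C$: the $\varepsilon_j$ and the thresholds $M_0$. Correctness of a completed run uses only (P1) and (2), which hold for any choice of these constants. Interleaving the runs for all choices therefore gives a single algorithm, even if $h(\cdot)$ is not computable.

**Witnesses.** At every node of every sketch, we can store a fitting tuple that extends the tuple at its parent. Reduction and Lemma 5.1 preserve such tuples. In Lemma 5.2, descend the tree of shadows, choosing for each node a position that is a child of the position chosen for its parent. Assemble its tuple from those stored at the nodes $t_g$. In the final sketch, an accepting node just after the leading existential quantifiers stores the witnesses. ∎

### 6.2 Edge-weighted graphs

*Proof of Theorem 1.4.* We use the graph power argument of [5]. Rescale so that $\max(\delta,\varepsilon r/30)=1$, and put $R=\max(2,r)$. Subdivide every edge of length at most $R$ into $O(R^2)$ pieces of length at most $1/(R+1)$. Let $G'$ be the unweighted graph on the original and new vertices, with two vertices adjacent when their distance in $G$ is at most $1$.

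Write $d,d'$ for the distances in $G,G'$. Then
$$d\le d',\qquad\text{and}\qquad d'\le d+2\ \text{ whenever }d\le R. \tag{7}$$
For the second inequality, jump greedily along a shortest path. Every jump but the last advances by at least $R/(R+1)$.

Suppose $G'$ has a $5$-fat model of $K_h$. By (7), its non-incident branch sets are at distance more than $2$ in $G$. Replacing their edges by shortest paths adds only points within distance $1/2$. This gives a $1$-fat model in $G$, a contradiction. Hence Theorem 1.2 applies to $G'$ with error $28$.

Restrict the quantifiers of $\varphi$ to original vertices. Replace $d\le t$ by $d'\le\lfloor t\rfloor+2$, and $d>t$ by $d'>\lfloor t\rfloor$. The resulting sentence $\psi$ has thresholds bounded in terms of $\varepsilon$. By (7), $G\models\varphi$ implies $G'\models\psi$, and $G'\models\psi^{+28}$ implies $G\models\varphi^{+30}$, with the same witnesses. ∎

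# Part II. Hereditary graph classes

## 7 Hardness beyond ISMF

Let $\mathbf K(s,n)$ be $K_n$ with every edge subdivided $s$ times, and call its original vertices *principal*. Let $\mathbf W(s,n)$ arise from it by making the neighborhood of each principal vertex a clique. We use the following combination of Theorem 1.6 and Lemma 9.2 of [9].

**Theorem 7.1 ([9]).** *If a hereditary class is not ISMF, then for arbitrarily large $s$ it contains either $\mathbf K(s,n)$ for all $n$, or $\mathbf W(s,n)$ for all $n$.*

*Proof of Theorem 1.3.* The first assertion follows from Lemma 2.4 and Theorem 1.2 with $\delta=2$.

For the second, fix $s>\eta$ as in Theorem 7.1. We reduce from first-order model checking on all graphs. Let $A$ be a graph on $n$ vertices and $\psi$ a sentence in negation normal form. In $\mathbf K(s,n)$ or $\mathbf W(s,n)$, as appropriate, delete the subdivision vertices corresponding to non-edges of $A$. The resulting graph $G$ belongs to $\mathscr C$. Two principal vertices are at distance $0$, $s+1$, or at least $2s+1$, according to whether they are equal, adjacent, or distinct and non-adjacent in $A$.

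Mark the principal vertices by a predicate and restrict all quantifiers to them. Writing $d$ for $\operatorname{dist}(x,y)$, translate the literals of $\psi$ as follows.

| Literal | Translation |
|---|---|
| $x=y$ | $d\le0$ |
| $x\ne y$ | $d>s$ |
| $E(x,y)$ | $d>s\ \wedge\ d\le s+1$ |
| $\neg E(x,y)$ | $d\le0\ \vee\ d>2s$ |

Since $\eta<s$, relaxation changes none of these formulas on principal vertices. So for the resulting sentence $\varphi$, both $G\models\varphi$ and $G\models\varphi^{+\eta}$ are equivalent to $A\models\psi$. ∎

Similar translations give the two lower bounds mentioned in Section 1.

First, add a universal vertex to an arbitrary graph and replace every edge by a path of length $t$. The resulting graphs have diameter at most $3t$, so they form a $(3t+1)$-FSMF class. The distances $0,t,2t$ encode the original graph. Hence any error below $t$ is hard.

Second, consider a bipartite graph with its sides marked. Within a side, equality and inequality are expressed by $d\le0$ and $d>1$. Across the sides, adjacency and non-adjacency are expressed by $d\le1$ and $d>2$. By parity, relaxing by $1$ changes none of these. Incidence graphs of points and intervals are bipartite string graphs, hence ISMF. With unary predicates they encode all graphs: the initial intervals define the order of the points, and each further interval encodes an edge between its first and last point. So error $1$ is hard on this class.

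## 8 An ISMF class without a nowhere dense model

Finally, we prove Theorem 1.6. Fix integers $k>\ell\ge2$. There are bipartite graphs of arbitrarily large girth with any prescribed degrees, at least two, on the two sides [10]. Hence we may choose:

- a graph $\Lambda$ of girth more than $k$ with $|E(\Lambda)|\ge k^3|V(\Lambda)|$; and
- a bipartite graph $T$ of girth more than $k$, with sides $X$ and $W$ whose vertices have degrees $|E(\Lambda)|$ and $\binom k2$, respectively.

For each $x\in X$, take a copy $\Lambda_x$ of $\Lambda$, and match its edges bijectively with the edges of $T$ at $x$. For each $w\in W$, take a new $k$-element set $A_w$, and match its two-element subsets bijectively with the edges of $T$ at $w$.

To build $G_{\ell,k}$, start with the edgeless graph on $X\cup\bigcup_xV(\Lambda_x)\cup\bigcup_wA_w$, and do the following.

- Make $N_T(w)$ a clique for every $w\in W$.
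- Join each $z\in V(\Lambda_x)$ to $x$ by a new path of length $\ell$, called a *stalk* of $x$.
- For each edge $wx$ of $T$, matched with $\{a,b\}\subseteq A_w$ and $zz'\in E(\Lambda_x)$, join $a$ to $z$ and $b$ to $z'$ by new paths of length $\ell$. These are the *links* of $wx$.

Let $\mathscr C$ consist of all induced subgraphs of the graphs $G_{\ell,k}$. Theorem 1.6 follows from the next two lemmas.

**Lemma 8.1.** *The class $\mathscr C$ is ISMF.*

*Proof.* Let $G=G_{\ell,k}$ and $U\subseteq V(G)$ with $|U|^2\le k$. We first show that $G[U]$ has a tree decomposition in which every bag is covered by three cliques.

Let $T'$ be the spanning subgraph of $T$ containing $wx$ in either of two cases: a link of $wx$ has an interior vertex in $U$, or $x$ is one of at least two neighbors of $w$ in $U$. Two vertices of $X$ have at most one common neighbor, so $T'$ has at most $|U|^2\le k$ edges. Therefore $T'$ is a forest, and so are the corresponding edges in each $\Lambda_x$. Extend the latter forest to a tree on $V(\Lambda_x)$ by adding *dummy edges*.

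Form a graph $O$ whose nodes are the elements of $W$, of the sets $A_w$, and of the sets $V(\Lambda_x)$, together with the links of edges of $T'$. Join each $w$ to all of $A_w$, join each link to its two ends, and add the dummy edges.

The graph $O$ is a forest. Indeed, after contracting each star $\{w\}\cup A_w$, it arises from $T'$ by replacing the star at each $x$ with a subdivided tree passing through $N_{T'}(x)$.

Assign bags as follows:

- $N_{T'}(w)$ to $w\in W$;
- $N_{T'}(w)\cup\{a\}$ to $a\in A_w$;
- $\{x,z\}$ to $z\in V(\Lambda_x)$;
- $\{a,x,z\}$ to a link from $a$ to $z\in V(\Lambda_x)$.

The bags containing any given vertex form a connected set of nodes. For $x\in X$, this uses the dummy edges. Every edge of $G[U\cap X]$ lies in a bag, as do the two ends of every stalk and every link of $T'$. The interiors of these paths can be added using bags of size three. Joining the components and restricting the bags to $U$ gives the desired decomposition.

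Suppose now that $G[U]$ has an induced model $\mu$ of the $1$-subdivision of $K_7$. The seven sets $\mu(i)\cup\bigcup_{j\ne i}\mu(ij)$ are connected and pairwise intersecting. By the Helly property of subtrees, some bag meets all seven. But a clique meets at most two of them, since the branch sets it meets are pairwise adjacent. This is a contradiction.

A $d$-shallow induced model of this subdivision can be pruned to at most $28(6d+1)$ vertices. So for each $d$, only finitely many graphs $G_{\ell,k}$ contain one. Hence the $1$-subdivision of a sufficiently large clique is excluded as a $d$-shallow induced minor throughout $\mathscr C$. ∎

**Lemma 8.2.** *The class $\mathscr C$ does not embed quasi-isometrically into a nowhere dense class.*

*Proof.* Suppose it embeds into a nowhere dense class $\mathscr D$ with constant $c$. Set $\ell=3c^2+1$, and choose $k$ sufficiently large in terms of $c$ and $\mathscr D$. Let $f$ embed $G=G_{\ell,k}$ into $G'\in\mathscr D$.

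Map each edge $uv$ of $G$ to a fixed shortest $f(u)$–$f(v)$ path, which has length at most $2c$. This maps paths of $G$ to walks of $G'$. If the images of two paths intersect, then the paths are at distance at most $3c^2<\ell$ in $G$.

For $x\in X$, let $Y_x$ be the vertex set of the images of its stalks. Then
$$|Y_x|\le(2c\ell+1)|V(\Lambda)|\qquad\text{and}\qquad Y_x\subseteq\operatorname{Ball}_{G'}(f(x),2c\ell).$$

Fix $w\in W$. Every pair $a,b\in A_w$ is joined by a path through $z,x,z'$ consisting of two links and two stalks, where $wx$ is the edge matched with this pair. The images of these paths form an $8c\ell$-mesh of order $k$ in $G'$. By Lemma 2.4 and Lemma 3.1 with $\sigma=0$, the images for two disjoint pairs intersect.

Each link of one of these two paths is at distance at least $\ell$ from the whole other path. Indeed, neither end of the link lies on the other path, and only stalks and links leave those ends. The intersection must therefore involve two stalks. We conclude that every $w\in W$ has distinct neighbors $x,x'$ for which some vertex $y_w$ lies in $Y_x\cap Y_{x'}$.

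Form a multigraph on the pairs $(x,y)$ with $y\in Y_x$. For each $w$, add the edge between the corresponding pairs $(x,y_w)$ and $(x',y_w)$. Its number of edges is
$$|W|=\frac{|X|\,|E(\Lambda)|}{\binom k2}\ \ge\ k\,|X|\,|V(\Lambda)|\ \ge\ \sum_{x\in X}|Y_x|,$$
so it has a cycle. The second coordinate is constant along this cycle. Hence $T$ has a cycle $x_1w_1x_2w_2\dots$ such that all the sets $Y_{x_i}$ share a vertex. It follows that $\operatorname{dist}_{G'}(f(x_1),f(x_i))\le4c\ell$, and so $\operatorname{dist}_G(x_1,x_i)\le5c^2\ell$ for all $i$.

Map each $A_w$ to $w$, each stalk of $x$ to $x$, and the interiors of the links of $wx$ to $x$. Adjacent vertices of $G$ are sent to vertices at distance at most $2$ in $T$. The cycle therefore lies in a ball of radius $10c^2\ell+1$ in $T$. As $T$ has girth more than $k$ and $k$ is large, this ball induces a tree, a contradiction. ∎
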